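\documentclass[aps,prd,onecolumn,10pt,a4paper,notitlepage,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sM}{\mathsf M}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Chen's Extended Action for $\kappa(R,T)$ Gravity Without Symmetry:\\
Canonical Reduction, Material Folds and a General No-Bounce Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical reduction of Chen's action for $\kappa(R,T)$ gravity, the obstruction at material folds and the no-bounce theorem have been established in flat FLRW. We remove the symmetry assumption from all three. For a barotropic fluid we carry out the full Dirac analysis. The matter constraints are second class exactly where an explicit determinant is nonzero, the remaining constraints obey the undeformed hypersurface-deformation algebra, and there are eight canonical pairs per point. The reduced Hamiltonian is independent of the coupling if and only if $p/\rho$ is constant. At a fold the matter obeys a pointwise identity, which gives a sharp threshold for smooth crossing. In the linear model the fold remains the past boundary of an expanding toroidal universe under all small nonlinear perturbations. Finally, if the coupling is nonnegative and the matter obeys the null energy condition, a closed universe can pass from contraction to expansion only if its slices are spherical space forms, and each of these does admit a bounce. Bounces on $\mathbb R^3$ with bounded inhomogeneities of any amplitude are also excluded. This theorem holds for every $\kappa(R,T)$ and every cosmological constant, and it includes general relativity.
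\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The field equations of $\kappa(R,T)$ gravity \cite{Perez} are
\begin{equation}\label{eq:E}
E_{\mu\nu}:=G_{\mu\nu}-\Lambda g_{\mu\nu}-\kappa(R,T)\,T_{\mu\nu}=0,
\qquad T=g^{\mu\nu}T_{\mu\nu}.
\end{equation}
They imply $\nabla^\mu(\kappa T_{\mu\nu})=0$. The map from the physical stress to the source $\kappa T_{\mu\nu}$ can degenerate on critical surfaces, where $\kappa=0$ \cite{Critical}, and at folds, where $\kappa\rho$ is stationary as a function of the density $\rho$.

Chen obtained \eqref{eq:E} from a local action with an adjoint multiplier \cite{Chen}. P\'erez Teruel \cite{Folds} reduced that action to flat FLRW, with $p=w\rho$ and constant $w$, and proved three results. The reduced Hamiltonian does not depend on $\kappa(T)$. No smooth trajectory crosses a fold. No bounce occurs when $\kappa>0$, $\rho>0$ and $w>-1$. He left open the rank of the full constraint system, the behaviour of the covariant theory at a fold, and whether inhomogeneities could prevent the fold from being reached. He has since shown, from the field equations, that barotropic solutions are branch by branch solutions of general relativity with relabelled matter, and has derived observational bounds \cite{Test}.

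We answer these three questions and extend the no-bounce theorem. The results are as follows.
\begin{enumerate}
\item For any barotropic fluid and without symmetry, we find the exact locus where the matter constraints cease to be second class, the reduced Hamiltonian and its constraint algebra. Independence of the coupling holds precisely for constant $w$ (Theorem~\ref{thm:universal}). The full constraint system degenerates at $\kappa=0$, although the homogeneous one does not.
\item Wherever a continuously differentiable density takes the fold value, its gradient is tied to the shear, the vorticity and $\Lambda$ by an exact identity (Theorem~\ref{thm:fold}). Irrotational dust cannot touch the fold when $\Lambda$ is below a sharp threshold. Above the threshold, or with pressure, there are analytic solutions that cross it.
\item Small inhomogeneities do not remove the fold. For an open set of data it is a smooth spacelike past boundary, and no matter can continue the solution through it (Theorem~\ref{thm:stable}).
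\item With nonnegative coupling and the null energy condition, the closed three-manifolds that can bounce are exactly the spherical space forms, and $\mathbb R^3$ admits no uniform bounce (Theorem~\ref{thm:nobounce}).
\end{enumerate}

The last result is a statement about null convergence, so it should also be compared with what is known in general relativity. Within the FLRW class it is well known that only closed models can bounce under the null energy condition; see \cite{BurwigEasson} for a recent treatment. Without symmetry, the closest result is due to Galloway and Ling \cite{GL,GL2}, building on \cite{AG} and sharpened in \cite{LRSS}: a closed expanding slice implies past null incompleteness unless it is a spherical space form. That does not exclude a bounce, because the incomplete geodesic may end before the contracting phase. We borrow their use of a minimal surface in a cyclic cover. We combine it with area comparison along light rays, the mechanism of Hawking's area theorem \cite{Hawking} and of Wall's maximin arguments \cite{Wall}, and apply the comparison in both time directions. The conclusion then concerns only the region between two slices and involves no completeness assumption. We have not found it in the literature.

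Section~\ref{sec:chen} recalls the action and removes the curvature dependence of the coupling. Section~\ref{sec:reduction} gives the canonical reduction, Section~\ref{sec:folds} treats folds, and Section~\ref{sec:bounce} proves the no-bounce theorem. Section~\ref{sec:conclusions} concludes.

\paragraph{Conventions and scope.} The signature is $(+---)$, with $G_{00}=3H^2$ in flat FLRW. We write
\[
\dd s^2=N^2\dd t^2-\gamma_{ij}(\dd x^i+\beta^i\dd t)(\dd x^j+\beta^j\dd t),\qquad
K_{ij}=\frac{\partial_t\gamma_{ij}-\Lie_\beta\gamma_{ij}}{2N},
\]
with $N>0$. The future unit normal is $n$, Latin indices are moved with $\gamma$, and $D$ is the connection of $\gamma$. Fields are smooth unless stated otherwise. In Sections~\ref{sec:chen}--\ref{sec:folds} the matter is a perfect fluid, $T_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu}$ with $p=p(\rho)$, and the matter variables are $(\rho,u)$. Section~\ref{sec:bounce} allows any matter.

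\section{Chen's extended action}\label{sec:chen}

The action of \cite{Chen} is
\begin{equation}\label{eq:S}
S_{\rm Ch}=\int\dd^4x\sqrt{|g|}\;a^{\mu\nu}E_{\mu\nu},
\end{equation}
where $a^{\mu\nu}$ may be taken symmetric. Varying $a$ gives \eqref{eq:E}, and each solution of \eqref{eq:E} is a stationary point with $a=0$.

The trace of \eqref{eq:E} is $R+4\Lambda+\kappa T=0$. Where $1+T\kappa_R\neq0$ it has a local solution $R=r(T)$, so that on shell the coupling is $\hat\kappa(T):=\kappa(r(T),T)$ \cite{Test}. We need the same reduction off shell.

\begin{lemma}\label{lem:R}
Near a branch $R=r(T)$ with $1+T\kappa_R\neq0$, an invertible local redefinition of $a^{\mu\nu}$ turns \eqref{eq:S} into Chen's action for the coupling $\hat\kappa(T)$.
\end{lemma}
\begin{proof}
Let $\hat E_{\mu\nu}$ be \eqref{eq:E} with coupling $\hat\kappa$. Its trace is $\hat E=r(T)-R$. Write $\kappa-\hat\kappa=\alpha\,(R-r)$, where $\alpha(R,T)$ is smooth and equals $\kappa_R$ on the branch. Then $E_{\mu\nu}=\hat E_{\mu\nu}+\alpha\hat E\,T_{\mu\nu}$, so
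\[
a^{\mu\nu}E_{\mu\nu}=\hat a^{\mu\nu}\hat E_{\mu\nu},\qquad
\hat a^{\mu\nu}=a^{\mu\nu}+\alpha\,a^{\rho\sigma}T_{\rho\sigma}\,g^{\mu\nu}.
\]
The map $a\mapsto\hat a$ has determinant $1+\alpha T$, which is nonzero near the branch.
\end{proof}

Sections~\ref{sec:reduction} and~\ref{sec:folds} use this equivalent action and write $\kappa$ for $\hat\kappa$. The effective density and pressure
\begin{equation}
F(\rho):=\kappa\rho,\qquad P(\rho):=\kappa p
\end{equation}
are then functions of $\rho$ alone.

\section{Canonical reduction of Chen's action}\label{sec:reduction}

We now impose no symmetry. The slices are taken to be closed, so that there are no boundary terms.

\subsection{The action in $3+1$ form}

Let $\pi^{ij}=\sqrt\gamma\,(K^{ij}-K\gamma^{ij})$, and regard
\begin{equation}
e=\tfrac12\bigl({}^{(3)}R+K^2-K_{ij}K^{ij}\bigr)-\Lambda,\qquad j_i=D_iK-D^kK_{ki}
\end{equation}
as functions of $(\gamma,\pi)$. The vacuum ADM Hamiltonian \cite{ADM} is $\cG[N,\beta]=\int2\sqrt\gamma\,(\beta^ij_i-Ne)$. With $u=W(n+v)$ and $W=(1-v^2)^{-1/2}$, the projections of $\kappa T_{\mu\nu}$ are
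\begin{equation}\label{eq:proj}
\cE=(F+P)W^2-P,\qquad \cJ_i=(F+P)W^2v_i,\qquad \cS_{ij}=(F+P)W^2v_iv_j+P\gamma_{ij}.
\end{equation}
Set $m^a=(\rho,v_i)$, $U_I=(\cE,\cJ_i)$ and $X_I=U_I-(e,j_i)$. The normal and mixed components of \eqref{eq:E} are $X_I=0$, and the spatial components are
\begin{equation}
N\sqrt\gamma\,E^{ij}=\partial_t\pi^{ij}+\frac{\delta\cG}{\delta\gamma_{ij}}-N\sqrt\gamma\,\cS^{ij}.
\end{equation}
Define the components $A^I$ and $C_{ij}$ of the multiplier by $a^{\mu\nu}E_{\mu\nu}=-A^IX_I-C_{ij}E^{ij}$.

We treat $\pi$ as independent and impose its definition, $\partial_t\gamma=\delta\cG/\delta\pi$, with a multiplier $\varpi^{ij}$. The equations of $\varpi$ and $\pi$ can be solved for these two fields, since $\delta^2\cG/\delta\pi^2$ is algebraic and invertible. The action is therefore equivalent to
\begin{align}
S_{\rm Ch}&=\int\dd t\,\Bigl\{\int\bigl(\varpi^{ij}\partial_t\gamma_{ij}+\pi^{ij}\partial_tC_{ij}\bigr)-\cH[N,\beta]\Bigr\},\label{eq:first}\\
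\cH[N,\beta]&=\int\Bigl[\varpi^{ij}\frac{\delta\cG}{\delta\pi^{ij}}+C_{ij}\frac{\delta\cG}{\delta\gamma_{ij}}
+N\sqrt\gamma\,\bigl(A^IX_I-C_{ij}\cS^{ij}\bigr)\Bigr].\label{eq:Ham}
\end{align}

\subsection{Momenta and constraints}

By \eqref{eq:first} the canonical pairs are $(\gamma,\varpi)$ and $(C,\pi)$. In particular, $\gamma$ and $\pi$ commute. The momenta $p_N,p_\beta,p_A,p_m$ vanish as primary constraints. Their preservation gives $\cH[N,\beta]\approx0$ for all $N,\beta$, together with
\begin{equation}\label{eq:XY}
X_I\approx0,\qquad
Y_a:=A^I\sM_{Ia}-C_{ij}\frac{\partial\cS^{ij}}{\partial m^a}\approx0,\qquad
\sM_{Ia}:=\frac{\partial U_I}{\partial m^a}.
\end{equation}
We call the sixteen constraints $(p_A,p_m,X,Y)$ the matter constraints. The matrix $\sM$ is the Jacobian between primitive and conserved variables, familiar from relativistic hydrodynamics \cite{MartiMuller}.

\subsection{Regular branches and canonical universality}

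\begin{theorem}[Canonical universality without symmetry]\label{thm:universal}
For any barotropic fluid and any $\kappa(T)$:
\begin{enumerate}
\item The matter constraints are second class exactly where
\begin{equation}\label{eq:det}
\det\sM=(F+P)^3\,W^8\,\bigl(F'-v^2P'\bigr)\neq0 .
\end{equation}
\item On a branch where \eqref{eq:det} holds, their elimination leaves the pairs $(\gamma,\varpi)$, $(C,\pi)$ and
\begin{equation}\label{eq:Hred}
\cH_{\rm red}[N,\beta]=\int\Bigl[\varpi^{ij}\frac{\delta\cG}{\delta\pi^{ij}}+C_{ij}\frac{\delta\cG}{\delta\gamma_{ij}}
-N\sqrt\gamma\,C_{kl}\Bigl(\frac{j^kj^l}{e+P}+P\gamma^{kl}\Bigr)\Bigr],
\end{equation}
where $P$ is fixed by $(e-F)(e+P)=j^2$. This is independent of the coupling if and only if $p/\rho$ is constant. For $p=w\rho$ with $0\le w\le1$,
\begin{equation}\label{eq:Pw}
P=\tfrac12\Bigl[\operatorname{sgn}(e)\sqrt{(1+w)^2e^2-4wj^2}-(1-w)e\Bigr].
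\end{equation}
\item The reduced constraints obey the hypersurface-deformation algebra. The shift constraints generate spatial diffeomorphisms, and
\begin{equation}\label{eq:algebra}
\{\cH_{\rm red}[N_1,0],\cH_{\rm red}[N_2,0]\}=\cH_{\rm red}[0,\xi],\qquad
\xi^i=\gamma^{ik}(N_1\partial_kN_2-N_2\partial_kN_1).
\end{equation}
There are no further constraints. Where the constraints are independent, there are eight physical canonical pairs per point.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In the order $(p_A,p_m,X,Y)$ the matrix of brackets is
\[
\begin{pmatrix}
0&0&0&-\sM\\ 0&0&-\sM^{\mathsf T}&*\\ 0&\sM&0&*\\ \sM^{\mathsf T}&*&*&0
\end{pmatrix},
\]
where the stars are differential operators. The block $\{X,X\}$ vanishes because $X$ depends only on the commuting variables $\gamma,\pi,m$. If $\sM$ is invertible, back substitution gives an inverse that is again a differential operator. If $c^I\sM_{Ia}=0$ at a point, with $c\neq0$, then $c^Ip_{A^I}$ at that point commutes with all sixteen constraints.

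To compute $\det\sM$, take $v$ along the first axis of an orthonormal frame. Then
\[
\frac{\partial(\cE,\cJ_1)}{\partial(\rho,v_1)}=
\begin{pmatrix}
(F'+v^2P')W^2&2(F+P)vW^4\\ (F'+P')vW^2&(F+P)(1+v^2)W^4
\end{pmatrix}
\]
has determinant $(F+P)W^4(F'-v^2P')$. Each transverse direction contributes a factor $(F+P)W^2$.

(2) The equations $X=0$ determine $m$, and $Y=0$ determines $A$. Since $p_A=p_m=0$, the symplectic potential is still that of \eqref{eq:first}. The term $A^IX_I$ drops out of \eqref{eq:Ham}. From \eqref{eq:proj},
\[
e+P=(F+P)W^2,\qquad e-F=\frac{j^2}{e+P},\qquad \cS^{kl}=\frac{j^kj^l}{e+P}+P\gamma^{kl},
\]
which gives \eqref{eq:Hred}.

If $P=wF$, then $P^2+(1-w)eP-w(e^2-j^2)=0$, and $\kappa$ has disappeared. For $0\le w\le1$ we have $|j|<|e|$ and $\operatorname{sgn}F=\operatorname{sgn}e$, which selects the root \eqref{eq:Pw}. Conversely, at $j=0$ the Hamiltonian \eqref{eq:Hred} determines $P$ as a function of $F=e$. If this function is the same for $\kappa$ and for $c\kappa$, for all constants $c$ near $1$, then $P(cF)=cP(F)$. Hence $P/F=p/\rho$ is constant on the branch.

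(3) We have $\cH_{\rm red}[0,\beta]=\int(\varpi^{ij}\Lie_\beta\gamma_{ij}+\pi^{ij}\Lie_\beta C_{ij})$. This generates spatial diffeomorphisms, so the brackets that involve it follow from covariance.

For the lapse constraints, write $\cH_{\rm red}[N,0]=\int(\varpi^{ij}\delta_N\gamma_{ij}-C_{ij}\delta_N\pi^{ij})$. Here $\delta_N=\delta^0_N+\delta^1_N$ is a vector field on the space of $(\gamma,\pi)$. The part $\delta^0_N$ is the vacuum ADM flow, and
\[
\delta^1_N\gamma=0,\qquad \delta^1_N\pi^{kl}=N\sqrt\gamma\,\cS^{kl}(\gamma,e,j).
\]
The fields $(\varpi,-C)$ are the momenta conjugate to $(\gamma,\pi)$. Thus \eqref{eq:algebra} is equivalent to $[\delta_{N_2},\delta_{N_1}]=\Lie_\xi$ on $\gamma$ and $\pi$.

The vacuum algebra \cite{Teitelboim} states that the ADM bracket of $\cG[N_1,0]$ and $\cG[N_2,0]$ is $\cG[0,\xi]$. Because $\xi$ depends on $\gamma$, with $\partial\xi^i/\partial\gamma_{kl}=-\gamma^{i(k}\xi^{l)}$, it gives
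\begin{equation}\label{eq:vac}
[\delta^0_{N_2},\delta^0_{N_1}]\gamma=\Lie_\xi\gamma,\qquad
[\delta^0_{N_2},\delta^0_{N_1}]\pi^{kl}=\Lie_\xi\pi^{kl}+2\sqrt\gamma\,j^{(k}\xi^{l)} .
\end{equation}
The rest of the commutator is $\delta^1_{N_2}\delta^0_{N_1}+\delta_{N_2}\delta^1_{N_1}-(1\leftrightarrow2)$. The ADM equations contain $\pi$ only algebraically and with undifferentiated lapse. Hence $\delta^1_{N_2}\delta^0_{N_1}$ is proportional to $N_1N_2$ and cancels. The term $\delta_{N_2}\delta^1_{N_1}$ acts only on $\pi$, and only the part of $\delta_N\cS^{kl}$ that contains derivatives of $N$ can survive.

Let $\simeq$ denote equality up to terms proportional to the undifferentiated lapse. The vacuum algebra gives $\delta^0_Ne\simeq-2j^iD_iN$ and $\delta^0_Nj_i\simeq-eD_iN$, while $\delta^1_Ne\simeq0$ and $\delta^1_Nj_i=-D_k(N\cS^k{}_i)$. Therefore
\[
\delta_N\gamma\simeq0,\qquad \delta_Ne\simeq2j^ib_i,\qquad
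\delta_Nj_i\simeq(e\gamma_{ik}+\cS_{ik})b^k,\qquad b_i:=-D_iN .
\]
This is the change of $(e,j)$ under an infinitesimal boost of $\kappa T^{\mu\nu}$ with parameter $b$. A boost changes $u$ at fixed $\rho$, so it preserves the relation $\cS=\cS(\gamma,e,j)$. It changes $\cS^{kl}$ by $2j^{(k}b^{l)}$. Hence $\delta_N\cS^{kl}\simeq-2j^{(k}D^{l)}N$, and
\[
N_1\,\delta_{N_2}(\sqrt\gamma\,\cS^{kl})-N_2\,\delta_{N_1}(\sqrt\gamma\,\cS^{kl})=-2\sqrt\gamma\,j^{(k}\xi^{l)} .
\]
This cancels the last term of \eqref{eq:vac} and proves \eqref{eq:algebra}.

Preservation of $X$ and $Y$ fixes the multipliers of $p_m$ and $p_A$, and the remaining constraints are preserved by their algebra. The $24$ variables $(\gamma,C,N,\beta,A,m)$ give $48$ phase-space dimensions per point. There are $16$ second-class and $8$ first-class constraints, which leaves $48-16-16=16$.
\end{proof}

To compare with the homogeneous case, put $\gamma_{ij}=e^{2q}\delta_{ij}$, $V=e^{3q}$, $C_{ij}=\frac13C\gamma_{ij}$ and $\pi^{ij}=p_C\gamma^{ij}$. Then $p_q=2\gamma_{ij}\varpi^{ij}+2Cp_C$, and for constant $w$ Eq.~\eqref{eq:Hred} becomes
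\[
-\frac{p_qp_C}{2V}+C\Bigl[\frac{3(1-w)p_C^2}{4V}+(1+w)\Lambda V\Bigr].
\]
This is the Hamiltonian of Theorem~1 of \cite{Folds}. The full theory has three features that this reduction cannot show.
\begin{itemize}
\item For constant $w$,
\begin{equation}
\det\sM=(1+w)^3\rho^3\,W^8(1-wv^2)\;\kappa^3\,(\kappa+T\kappa_T).
\end{equation}
The constraint matrix thus degenerates at $\kappa=0$ as well as at the fold. The factor $\kappa^3$ comes from the three momentum constraints, which are absent in FLRW.
\item For variable $w$ the condition \eqref{eq:det} involves the slicing. It fails when $v^2P'/F'=1$, that is, on slices that are characteristic for effective sound. At a fold with $P'\neq0$ and $F+P\neq0$ the matrix is singular only for $v=0$.
\item The algebra \eqref{eq:algebra} is undeformed on both sides of the fold. For linear coupling and dust, the fold lies at the density where the factor $1-2\rho/\rho_c$ in the deformed algebra of loop quantum cosmology changes sign \cite{Folds,Cailleteau}. No such factor appears here, so the fold involves no change of signature.
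\end{itemize}

\section{Material folds}\label{sec:folds}

In this section $p=w\rho$ with constant $w\neq-1$. A fold is a density $\rho_*$ with $F'(\rho_*)=0$ and $F_*:=F(\rho_*)\neq0$. A dot denotes $u^\mu\nabla_\mu$. We write $h^{\mu\nu}=u^\mu u^\nu-g^{\mu\nu}$ and $|\nabla_\perp\rho|^2=h^{\mu\nu}\partial_\mu\rho\,\partial_\nu\rho$. The expansion, shear and vorticity of $u$ are $\theta$, $\sigma$ and $\omega$, with $2\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$ and $2\omega^2=\omega_{\mu\nu}\omega^{\mu\nu}$.

\subsection{Smooth contact with the fold}

\begin{theorem}[Fold identity]\label{thm:fold}
Let $g\in C^3$, $u\in C^2$ and $\rho\in C^1$ solve \eqref{eq:E}, and put $\Lambda_*:=\frac12(1+3w)F_*$. At every event where $\rho=\rho_*$, one has $\theta=0$, $\dot u=0$ and
\begin{equation}\label{eq:foldid}
-\frac{F''(\rho_*)}{(1+w)F_*}\,\bigl(\dot\rho^2-w|\nabla_\perp\rho|^2\bigr)=\Lambda-\Lambda_*+2\omega^2-2\sigma^2 .
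\end{equation}
Suppose also that $F_*>0>F''(\rho_*)$ and $0\le w\le1$, and that the right-hand side is negative at such an event. Then $w>0$, and near that event the fold is a timelike hypersurface whose speed relative to the fluid is less than $\sqrt w$. In particular, irrotational dust never attains $\rho_*$ if $\Lambda<\Lambda_*$.
\end{theorem}
\begin{proof}
The two projections of $\nabla^\mu(\kappa T_{\mu\nu})=0$ read
\[
\theta=B(\rho)\,\dot\rho,\qquad \dot u^\mu=wB(\rho)\,h^{\mu\nu}\partial_\nu\rho,\qquad B:=-\frac{F'}{(1+w)F}.
\]
Since $B(\rho_*)=0$, both vanish at the fold. The product of a continuous function and a differentiable function that vanishes at a point is differentiable there. Hence, without using second derivatives of $\rho$,
\[
\dot\theta-\nabla_\mu\dot u^\mu=B'(\rho_*)\bigl(\dot\rho^2-w|\nabla_\perp\rho|^2\bigr).
\]
The Raychaudhuri equation \cite{EMM} gives
\[
\dot\theta-\nabla_\mu\dot u^\mu=-\tfrac13\theta^2-2\sigma^2+2\omega^2-R_{\mu\nu}u^\mu u^\nu,
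\]
and $R_{\mu\nu}u^\mu u^\nu=\Lambda_*-\Lambda$ at the fold. This proves \eqref{eq:foldid}. Under the further hypotheses $B'(\rho_*)>0$, so $\dot\rho^2<w|\nabla_\perp\rho|^2$. Thus $w>0$ and $\nabla\rho\neq0$, and the level set $\rho=\rho_*$ moves with speed $|\dot\rho|/|\nabla_\perp\rho|<\sqrt w$.
\end{proof}

In flat FLRW, $\theta=0$ forces $\Lambda=-F_*$, and \eqref{eq:foldid} reproduces the obstruction of \cite{Folds}. In general the obstruction has limits. Consider the linear model $\kappa=\kappa_0-\lambda T$, with $\kappa_0,\lambda>0$ and $s:=1-3w\in(0,1]$. Then
\begin{equation}\label{eq:linear}
F=F_*-\lambda s(\rho-\rho_*)^2,\qquad \rho_*=\frac{\kappa_0}{2\lambda s},\qquad F_*=\frac{\kappa_0^2}{4\lambda s}.
\end{equation}
Suppose an analytic Einstein--Euler solution with $P=wF$ has $F_*-F=y^2f(y)$, for a coordinate $y$ and $f(0)>0$. Then $\rho=\rho_*+y\sqrt{f/\lambda s}$ gives an analytic solution of \eqref{eq:E} that passes from one density branch to the other. Two examples follow.

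\paragraph{The threshold is sharp.} Take closed FLRW with scale factor $\ell$, and
\[
F=F_*(\ell_*/\ell)^{3(1+w)},\qquad \ell_*^2=\frac{3}{\Lambda+F_*}.
\]
The Friedmann equation gives $\dot\ell=0$ at $\ell_*$, where $\ddot\ell/\ell=(\Lambda-\Lambda_*)/3$. For $\Lambda>\Lambda_*$, $F$ has a nondegenerate maximum $F_*$. The universe then bounces at the fold, with $\kappa=\kappa_0/2$, and crosses it analytically. For $\Lambda=\Lambda_*$ the Einstein static universe stays on the fold.

\paragraph{Timelike crossings exist.} Let $\Lambda=0$, $0<w<\frac13$ and
\[
\dd s^2=e^{2\phi(y)}\dd t^2-\dd y^2-e^{2\psi(y)}(\dd x_1^2+\dd x_2^2),\qquad F=F_*e^{-(1+w)\phi/w}.
\]
With primes denoting $\dd/\dd y$, the field equations are
\[
\phi''+\phi'^2+2\phi'\psi'=\tfrac12(1+3w)F,\qquad -2\psi''-3\psi'^2=F,\qquad Z:=\psi'^2+2\phi'\psi'-wF=0 .
\]
Solve the first two with $\phi=\phi'=\psi=0$ and $\psi'=\sqrt{wF_*}$ at $y=0$. They imply $Z'=-(3\psi'+\phi')Z$, so $Z\equiv0$. Since $\phi''(0)=\Lambda_*>0$, $F$ has a nondegenerate maximum at $y=0$, and the density crosses the fold there.

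\subsection{Nonlinear stability of the fold}

We next show that small inhomogeneities cannot prevent the fold from being reached. The data are specified by $(\gamma,K)$ alone, since near the background $X_I=0$ determines $\rho<\rho_*$ and $v$.

\begin{theorem}[Stability of the fold]\label{thm:stable}
In the linear model with $0\le w<\frac13$ and $\Lambda\ge0$, fix a slice $t=t_0$ of an expanding flat FLRW solution on $\mathbb T^3$ with $0<\rho<\rho_*$. Let $(\gamma,K)$ be smooth and sufficiently close to the data of this slice in the Sobolev norm $H^k$, for a fixed large $k$. Then:
\begin{enumerate}
\item The past development ends on a smooth spacelike torus $\Sigma_*$, up to which $g$ and $u$ are smooth and on which $\theta>0$.
\item At proper time $\tau$ after $\Sigma_*$ along a flow line,
\begin{equation}\label{eq:sqrt}
\rho=\rho_*\Bigl[1-\sqrt{(1+w)\,\theta|_{\Sigma_*}\,\tau}+O(\tau^{3/2})\Bigr].
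\end{equation}
\item No past-directed timelike geodesic can be continued beyond $\Sigma_*$ in any $C^3$ metric that solves \eqref{eq:E} with this coupling, whatever its stress tensor.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The fields $(\gamma,K,F,v)$ are Einstein--Euler data with $P=wF$ and $F>0$. As an Einstein--Euler solution, the background continues to a time $t_1<t_0$ at which $F>F_*$. On $[t_1,t_0]\times\mathbb T^3$ its gradient $\dd F$ is timelike, with $\partial_tF<0$ and $\theta>0$.

For positive density the Einstein--Euler equations, including dust, reduce to a hyperbolic system \cite{Friedrich,CB} and are Cauchy stable \cite{Kato}. That is, smooth data close enough in $H^k$ have smooth solutions on the whole compact slab, and $(g,u,F)$ is $C^1$-close to the background. The strict inequalities above therefore persist, as does $F<F_*$ at $t_0$. So $\Sigma_*=\{F=F_*\}$ is a smooth spacelike graph. To its future, $\rho=\rho_*-\sqrt{(F_*-F)/\lambda s}$ solves \eqref{eq:E}.

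(2) Energy conservation gives $F_*-F=(1+w)F_*\theta|_{\Sigma_*}\tau+O(\tau^2)$, and $F_*=\lambda s\rho_*^2$.

(3) For any stress tensor, the trace of \eqref{eq:E} gives
\[
-R-4\Lambda=\kappa_0T-\lambda T^2\le\frac{\kappa_0^2}{4\lambda}=sF_* .
\]
In our solution $-R-4\Lambda=sF$. A past-directed timelike geodesic meets $\Sigma_*$ in finite proper time. Since $\dd F$ is timelike, $sF$ reaches the bound there with strictly positive derivative. In a $C^3$ continuation $R$ would be $C^1$ along the geodesic, so the bound would be exceeded.
\end{proof}

\section{A no-bounce theorem without symmetry}\label{sec:bounce}

From now on the matter and the coupling $\kappa(R,T)$ are arbitrary. Call a spacelike slice \emph{contracting} if $\tr_\Pi K<0$ for every tangent two-plane $\Pi$, and \emph{expanding} if $\tr_\Pi K>0$ for every $\Pi$. This is the strict form of the two-convexity used in \cite{LRSS}, and is weaker than definiteness of $K$. A \emph{bounce} is a contracting Cauchy surface $\Sigma_-$ followed by an expanding Cauchy surface $\Sigma_+\subset I^+(\Sigma_-)$. Nothing is assumed about the expansion between them. In FLRW, a time with $H=0$ and $\dot H>0$ gives a bounce in this sense.

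For slices diffeomorphic to $\mathbb R^3$ we call a bounce \emph{uniform} if two conditions hold. First, $\Sigma_\pm=\{t=t_\pm\}$ bound a slab $[t_-,t_+]\times\mathbb R^3$ with zero shift, on which $N^{\pm1}$, $\gamma_{ij}$, $\gamma^{ij}$ and their first two derivatives are bounded. Second, $|\tr_\Pi K|\ge2\epsilon$ on $\Sigma_\pm$ for some $\epsilon>0$. No smallness, periodicity or falloff is required.

\begin{theorem}[No bounce]\label{thm:nobounce}
Consider a globally hyperbolic solution of \eqref{eq:E}, with any $\Lambda$, such that
\begin{equation}\label{eq:ncc}
\kappa\,T_{\mu\nu}k^\mu k^\nu\ge0\qquad\text{for all null }k .
\end{equation}
For a perfect fluid with $\rho>0$ and $\rho+p\ge0$, it suffices that $\kappa\ge0$ on one Cauchy surface.
\begin{enumerate}
\item If the Cauchy surfaces are closed and there is a bounce, they are diffeomorphic to a spherical space form $S^3/\Gamma$.
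\item If the Cauchy surfaces are $\mathbb R^3$, there is no uniform bounce.
\end{enumerate}
Conversely, if $\Lambda>0$ and $\kappa(-4\Lambda,0)>0$, every $S^3/\Gamma$ carries a bouncing dust solution with $\kappa>0$.
\end{theorem}

The idea is to attach a least area to each slice. Light rays from a contracting slice make this number smaller on the later slice. Past-directed light rays from an expanding slice make it smaller on the earlier one. Both cannot hold.

\subsection{Focusing between two slices}

By \eqref{eq:E}, condition \eqref{eq:ncc} says $R_{\mu\nu}k^\mu k^\nu\ge0$. We write $|\cdot|$ for the two-dimensional Hausdorff measure in a slice.

\begin{lemma}\label{lem:focus}
Assume \eqref{eq:ncc}, and let $\Sigma_+\subset I^+(\Sigma_-)$ be smooth spacelike Cauchy surfaces. Let $\Omega\subset\Sigma_-$ be a closed region with smooth compact boundary $S$, outward normal $\nu$ and mean curvature $H_S$. Suppose that $H_S+\tr_SK\le-\epsilon<0$. Let $L>0$ be a lower bound on the affine length, from $S$ to $\Sigma_+$, of the null geodesics with initial tangent $n+\nu$. Then $\Omega_+:=J^+(\Omega)\cap\Sigma_+$ satisfies
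\begin{equation}\label{eq:area}
|\partial\Omega_+|\le e^{-\epsilon L}\,|S| .
\end{equation}
\end{lemma}
\begin{proof}
Each of these geodesics meets $\Sigma_+$ exactly once, and transversally. This defines a smooth map $\varphi:S\to\Sigma_+$.

The set $J^+(\Omega)$ is closed, because $\Omega$ is a closed subset of a Cauchy surface. A point $q\in\partial\Omega_+$ therefore lies in $J^+(\Omega)\setminus I^+(\Omega)$. Any causal curve from $\Omega$ to $q$ is then a null geodesic that starts on $S$, is normal to $S$, and has no focal point before $q$ \cite[Thm.~10.51]{ONeill}. It is the outgoing normal, since the ingoing one enters $I^+(\Omega)$ at once. Hence $\partial\Omega_+\subset\varphi(S_0)$, where $S_0\subset S$ consists of the points whose geodesic has no focal point before $\Sigma_+$.

Along such a geodesic the null expansion $\vartheta$ starts at $H_S+\tr_SK$, and it does not increase, by the null Raychaudhuri equation. The area element of a null congruence does not depend on how it is cut. So the Jacobian of $\varphi$ on $S_0$ is $\exp\int\vartheta\le e^{-\epsilon L}$, and the area formula gives \eqref{eq:area}.
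\end{proof}

We also use the fact that the perimeter of a set is at most the Hausdorff measure of its topological boundary \cite[4.5.6, 4.5.11]{Federer}.

\subsection{Proof of Theorem~\ref{thm:nobounce}}

\begin{proof}
For a perfect fluid with $\rho>0$, the function $F=\kappa\rho$ obeys $u^\mu\nabla_\mu F=-(1+p/\rho)\theta F$. This equation is linear in $F$, so the sign of $\kappa$ is constant on each flow line. Every flow line meets every Cauchy surface, which proves the statement about fluids.

(1) Suppose the slice $\Sigma$ is not a spherical space form. By geometrization its fundamental group is infinite. By geometrization and Agol's theorem, a closed three-manifold with infinite fundamental group has an orientable finite cover with positive first Betti number \cite{Agol,AFW,GL2}. The spacetime is diffeomorphic to $\mathbb R\times\Sigma$, and all hypotheses lift to the cover. We may therefore assume that $\Sigma$ is oriented and $H_2(\Sigma;\mathbb Z)\neq0$. We identify $\Sigma_-$ with $\Sigma_+$ along the flow of a timelike vector field.

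Let $\cA_\pm$ be the infimum of the mass of integral two-cycles in $\Sigma_\pm$ with nonzero homology class. Each class has a minimizer, which is a sum of smooth, embedded, oriented minimal surfaces \cite{Federer}. Only finitely many classes have mass below a given bound, since $H_2$ is torsion-free and the mass bounds the integrals of closed two-forms. Hence $\cA_\pm$ is attained. Keeping one homologically nontrivial component, it is attained by a connected nonseparating minimal surface.

Time reversal preserves the hypotheses and exchanges $\Sigma_-$ with $\Sigma_+$. We may thus assume $\cA_-\le\cA_+$. Let $S\subset\Sigma_-$ attain $\cA_-$. Cut $\Sigma_-$ along $S$ and glue infinitely many copies end to end. This gives an infinite cyclic cover of $\Sigma_-$, and of the spacetime, in which the lifted slices are Cauchy surfaces. A lift of $S$ divides the lifted $\Sigma_-$ into two halves; let $\Omega$ be one of them. Since $H_S=0$ and $\Sigma_-$ is contracting, Lemma~\ref{lem:focus} applies, with $\epsilon,L>0$ by compactness. Hence
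\[
|\partial\Omega_+|<|S|=\cA_- .
\]

Under our identification $\Omega\subset\Omega_+$. If $q\in\Omega_+\setminus\Omega$, a causal curve from $\Omega$ to $q$ must cross a flow line issuing from $S$. So $\Omega_+\setminus\Omega$ lies in the intersection of $J^+(S)$ with the lifted $\Sigma_+$, which is compact. The boundary of $\Omega_+$, taken as a current, is therefore a compactly supported integral cycle homologous to $S$, with mass at most $|\partial\Omega_+|$. Its projection to $\Sigma_+$ represents $[S]\neq0$ and has no greater mass. Hence $\cA_+<\cA_-$, a contradiction.

(2) We replace minimal surfaces by surfaces of small prescribed mean curvature, the $\mu$-bubbles of Gromov \cite{Gromov}. Below, $L$, $\eta$ and $C_1$ depend only on the slab and on $\epsilon$, and they serve for both time directions.

The Christoffel symbols are bounded, so $|\dd\ln k^t/\dd t|$ is bounded along null geodesics with tangent $k$. This gives a uniform $L>0$ in Lemma~\ref{lem:focus}. Causal curves crossing the slab move a spatial distance at most $\eta$. The Ricci curvature of $\Sigma_\pm$ is bounded. By the Heintze--Karcher inequality \cite{HK}, if a region has compact smooth boundary $S$ with $|H_S|\le\epsilon$, its outer $\eta$-neighbourhood has coordinate volume at most $C_1|S|$.

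Choose $c>0$ so small that
\begin{equation}\label{eq:c}
c\le\epsilon\sqrt{\det\gamma}\ \text{ on }\Sigma_\pm,\qquad cC_1<1-e^{-\epsilon L}.
\end{equation}
Take a smooth function $f$ with $|f|\le c$, equal to $c$ on the coordinate ball $B_r$ and to $-c$ outside $B_{r+1}$. For sets of finite volume and perimeter define
\[
\Phi_\pm(\Omega)=\operatorname{Per}_\pm(\Omega)-\int_\Omega f\,\dd^3x,\qquad \mu_\pm=\inf\Phi_\pm ,
\]
where $\operatorname{Per}_\pm$ is the perimeter in $\Sigma_\pm$. The infima are finite. They are negative for large $r$, since the perimeter of $B_r$ grows as $r^2$ and its volume as $r^3$. By time reversal, assume $\mu_-\le\mu_+$.

A minimizing sequence for $\Phi_-$ has bounded perimeter and volume, so a subsequence converges in $L^1_{\rm loc}$. The functional is lower semicontinuous, because $f<0$ outside a compact set. Thus a minimizer $\Omega$ exists, and it is nonempty since $\mu_-<0$.

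This minimizer is bounded. Let $\mathcal V(z)$ be the coordinate volume of $\Omega\setminus B_z$. For almost every $z>r+1$, comparison with $\Omega\cap B_z$ bounds the perimeter of $\Omega\setminus B_z$ by a constant times $-\mathcal V'(z)$. The isoperimetric inequality then gives $\mathcal V^{2/3}\le-\text{const}\cdot\mathcal V'$, so $\mathcal V$ vanishes at a finite radius.

In three dimensions the boundary $S$ of such a minimizer is smooth \cite{Morgan,Gromov}, and the first variation gives $H_S=f/\sqrt{\det\gamma}$. By \eqref{eq:c}, $|H_S|\le\epsilon$, so $H_S+\tr_SK\le-\epsilon$ and Lemma~\ref{lem:focus} applies. The set $\Omega_+$ contains $\Omega$ and lies in its $\eta$-neighbourhood. Therefore
\[
\mu_+\le\Phi_+(\Omega_+)\le e^{-\epsilon L}|S|-\int_\Omega f\,\dd^3x+cC_1|S|
=\mu_--\bigl(1-e^{-\epsilon L}-cC_1\bigr)|S|<\mu_- ,
\]
a contradiction.

For the converse, the branch $r(T)$ of Section~\ref{sec:chen} exists near $T=0$, and for dust $F'(0)=\kappa(-4\Lambda,0)>0$. Every small $F>0$ is thus realized with $\kappa>0$. Closed FLRW with a turning point at a small value $F<2\Lambda$ has $\ddot\ell>0$ there, so it bounces and $F$ stays small. This solution descends to every $S^3/\Gamma$.
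\end{proof}

In flat FLRW, part (2) gives the conclusion of Theorem~5 of \cite{Folds} that a bounce needs $\kappa<0$. The second conclusion of that theorem, $\Lambda>0$, does not extend to curved slices. Hyperbolic FLRW with $\Lambda=0$ and $F=-3\ell_0/\ell^3$ obeys $\dot\ell^2=1-\ell_0/\ell$ and bounces.

The two-plane condition cannot be replaced by the sign of the mean curvature. The Nariai metric on $\mathbb R\times S^1\times S^2$ is a vacuum solution with $\Lambda>0$, and its slices have $K=\sqrt\Lambda\tanh(\sqrt\Lambda\,t)$. Their volume has a minimum, while the two-spheres keep a constant area.

\section{Conclusions}\label{sec:conclusions}

The three flat-FLRW results of \cite{Folds} have counterparts without symmetry.
\begin{itemize}
\item On regular branches Chen's action is a consistent constrained field theory, with the constraint algebra of general relativity and eight canonical pairs per point. Its reduced Hamiltonian is independent of the coupling exactly for constant $w$.
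\item Smooth contact with a fold is governed by \eqref{eq:foldid}. In the linear model the fold is a stable past boundary for expanding toroidal universes, but closed universes with $\Lambda>\Lambda_*$, and fluids with pressure, can cross it.
\item For matter obeying the null energy condition, a bounce on closed slices requires negative coupling or spherical topology. A uniform bounce on $\mathbb R^3$ requires negative coupling.
\end{itemize}

Several cases remain open. The canonical analysis assumes a barotropic fluid and excludes the branch points $1+T\kappa_R=0$. The stability theorem concerns small perturbations, and large data may end in a curvature singularity before reaching the fold. For noncompact slices the no-bounce proof needs regions whose area is small compared with their volume, so it does not cover infinite hyperbolic universes.

\end{document}
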